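\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={131mm,200mm},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\Def}{Def}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{The magnitude of a union of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Leinster and Meckes asked whether the magnitude of compact convex sets, in
Euclidean space or in other normed spaces, obeys the inclusion-exclusion
principle in the limit of large scale. We determine the spaces in which it
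does: they are the line and the taxicab plane. In every other normed plane
the principle fails even for two polygons overlapping in a triangle.
Nevertheless, magnitude in Euclidean space or a normed plane is the integral
of a density that depends only on nearby points, up to exponentially small
errors. To the same accuracy, inclusion-exclusion holds for compact sets
whose two differences are separated, and the magnitude function of a convex
polytope is a polynomial.
\end{abstract}

\section{Introduction}

\begin{center}
\parbox{.85\textwidth}{\emph{\ldots the totality is not, as it were, a mere
heap, but the whole is something beside the parts\ldots}

\hfill Aristotle, \emph{Metaphysics}, Book VIII}
\end{center}

Cardinality, volume and Euler characteristic have one law in common: the size
of a union is the sum of the sizes of the parts, less the size of their
overlap. Magnitude is a measure of size for metric spaces, introduced by
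Leinster~\cite{MMS}, and a recurring theme in its study has been how much of
this law it retains. Write $\Mag(X)$ for the magnitude of $X$, and call
\[
\Def(A,B)=\Mag(A\cup B)+\Mag(A\cap B)-\Mag(A)-\Mag(B)
\]
the \demph{defect} of the pair $A$, $B$.

The defect vanishes in several situations. Leinster showed that it does so
for graphs when the intersection is convex and one of the pieces projects
onto it~\cite{Graph}. It vanishes for convex bodies in the taxicab space
$\ell_1^n$ whose union and intersection are again convex bodies, since there
magnitude is given by an explicit formula \cite[Theorem~4.6]{LM}. Pendyala
has recently shown that this formula does not extend to all
lower-dimensional convex subsets of $\ell_1^3$~\cite{Pend}.

In Euclidean space $\ell_2^n$, Leinster and Willerton~\cite{LW} conjectured
that the magnitude $\Mag(tK)$ of a dilated convex set is a polynomial in $t$
whose coefficients are fixed multiples of the intrinsic volumes of $K$. This
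would have made the defect vanish for convex sets with convex union. The
conjecture was disproved by Barcel\'o and Carbery~\cite{BC}. But Leinster and
Willerton had also proposed that inclusion-exclusion should hold
\emph{asymptotically}, and Leinster and Meckes made this a precise question
\cite[Section~5, Problem~(5)]{LM}. Is it true that
\begin{equation}\label{eq:aie}
\Def(tA,tB)\to0\quad\text{as }t\to\infty
\end{equation}
whenever $A$, $B$ and $A\cup B$ are compact convex subsets of $\ell_2^n$, or
of a more general normed space?

The strongest evidence in favour comes from microlocal analysis. Gimperlein
and Goffeng~\cite{GG} proved~\eqref{eq:aie} in odd-dimensional Euclidean
space when all four sets are domains with smooth boundary. Together with
Louca, they extended this to all dimensions~\cite{GGL}.

We have two main results. The first (Theorem~\ref{thm:positive}) is positive
and needs no smoothness. In Euclidean space or any normed plane, if $A$ and
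$B$ are compact and $A\setminus B$ is at positive distance from
$B\setminus A$, then $\Def(tA,tB)$ decays exponentially. Moreover, for every
convex polytope $P$, the function $\Mag(tP)$ is exponentially close to a
polynomial. So for polytopes, the polynomial part of the Leinster--Willerton
conjecture is very nearly true.

The second (Theorem~\ref{thm:main}) answers the question of Leinster and
Meckes. Among nonzero normed spaces, property~\eqref{eq:aie} holds only in
$\R$ and $\ell_1^2$. In any other normed plane, cutting a suitable
parallelogram in half produces a defect that grows linearly in $t$. Letting
the halves overlap in a thin triangle produces a defect that tends to a
positive constant. In $\ell_2^n$, for every $n\geq2$, there are
counterexamples in which $A$ and $B$ are full-dimensional polytopes
(Corollary~\ref{cor:euclid}).

That the taxicab plane stands alone has a simple explanation. The chord
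lengths of the unit ball, in any fixed direction, form a concave function,
and hence a mixture of trapezoids. We show that the defect of a straight cut
is never negative to leading order, and is positive as soon as the mixture
involves more than one trapezoid. Only parallelograms have a single trapezoid
in every direction.

Several of our tools are borrowed. As in the case of graphs
\cite[Section~4]{Graph}, we compare the four weightings rather than just the
four magnitudes. The Hilbert spaces in which those weightings live are due to
Meckes~\cite{Meckes}. Locality is proved by the exponential conjugation
method of Combes and Thomas~\cite{CT}, and the sign of the defect comes from
a reflection positivity argument of the kind used in~\cite{FL}.

Section~\ref{sec:defn} recalls the definition of magnitude and the known
results that we need. Section~\ref{sec:planes} studies the Fourier transform
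of the similarity kernel in a normed plane. The two main theorems are proved
in Sections~\ref{sec:local} and~\ref{sec:fail} respectively.

\section{The definition}
\label{sec:defn}

We recall magnitude in its Hilbert space form. Since a one-dimensional
auxiliary problem will arise later, we allow a general kernel.

We write $\norm{z}$ for the given norm on $\R^n$ and $|z|$ for an auxiliary
Euclidean norm. Distances $d(z,X)$ and open balls $D(z,R)$ refer to the
latter. A \demph{convex body} is a compact convex set with nonempty interior.
The Fourier transform is $\hat f(\xi)=\int f(z)e^{-i\xi\cdot z}\,dz$. The
letters $C$ and $c$ denote positive constants that may change from line to
line.

The magnitude of a finite metric space is $\sum_x w(x)$, where the
\demph{weighting} $w$ solves $\sum_y e^{-d(x,y)}w(y)=1$ for all $x$. A normed
space is \demph{positive definite} if the matrix $(e^{-\norm{x-y}})$ is
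positive definite on every finite subset. The magnitude of a compact subset
is then the supremum of the magnitudes of its finite subsets.

By a \demph{kernel} on $\R^n$ we mean a continuous, even, integrable function
$k$ such that $\hat k$ is integrable and $\hat k(\xi)\geq c(1+|\xi|)^{-N}$
for some $N$. Following~\cite{Meckes}, let $W$ and $H$ be the Hilbert spaces
of real tempered distributions with norms
\[
\norm{w}_W^2=\frac1{(2\pi)^n}\int|\hat w|^2\,\hat k,
\qquad
\norm{h}_H^2=\frac1{(2\pi)^n}\int\frac{|\hat h|^2}{\hat k}.
\]
They are dual to one another, and $w\mapsto k*w$ is an isometry of $W$ onto
$H$. The space $H$ consists of continuous functions and contains the Schwartz
space.

For compact $X$, let $W_X\subseteq W$ be the closed span of the point masses
at points of $X$. It contains every finite signed measure on $X$. Choose
$\chi\in C_c^\infty$ equal to $1$ near $X$, and let $w_X$ be the orthogonal
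projection onto $W_X$ of the element $\sigma\in W$ with $k*\sigma=\chi$. Then
$w_X$ is the unique element of $W_X$ with $k*w_X=1$ on $X$. The magnitude of
$X$ with respect to $k$ is
\begin{align}
\Mag(X)=w_X(1)=\norm{w_X}_W^2
&=\max\{2w(1)-\norm{w}_W^2 : w\in W_X\}\label{eq:dual}\\
&=\min\{\norm{h}_H^2 : h=1\text{ on }X\}.\label{eq:primal}
\end{align}
The minimum is attained only at $h=k*w_X$. If $X\subseteq Y$ then $w_X$ is
the projection of $w_Y$, so
\begin{equation}\label{eq:nested}
\norm{w_Y-w_X}_W^2=\Mag(Y)-\Mag(X).
\end{equation}
If finite sets $X_j$ increase to a dense subset of $X$, then
$w_{X_j}\to w_X$. Ordinary magnitude is therefore the case where the kernel
is
\[
Z(z)=e^{-\norm{z}}.
\]
Throughout, we write $p=\hat Z$.

We will use four known results.
\begin{enumerate}
\item[(K1)] Every norm on $\R^2$ has the form
$\norm{z}=\int_{S^1}|\theta\cdot z|\,d\mu(\theta)$ for a finite positive
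measure $\mu$~\cite{Herz}. In particular, normed planes are positive
definite.
\item[(K2)] In a finite-dimensional positive definite normed space, magnitude
is continuous on convex bodies with respect to Hausdorff distance
\cite[Theorem~4.15]{LM}.
\item[(K3)] A segment of length $L$ has magnitude $1+L/2$. A convex body in
$\ell_1^2$ with area $a$, whose projections to the axes have lengths $L_1$
and $L_2$, has magnitude $1+(L_1+L_2)/2+a/4$ \cite[Theorem~4.6]{LM}.
\item[(K4)] Let $\omega_n$ be the volume of the Euclidean unit ball. The ball
of radius $t$ in $\ell_2^n$ has magnitude
\[
\frac1{n!\,\omega_n}\Bigl(\omega_nt^n+\frac{n+1}2\,n\omega_nt^{n-1}\Bigr)
+o(t^{n-1})
\]
as $t\to\infty$~\cite{GG,GGL}.
\end{enumerate}
The last of these is needed only for Corollary~\ref{cor:euclid}.

\section{Normed planes}
\label{sec:planes}

This section gives a formula for $p$ along any line through the origin of a
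normed plane. From it we deduce that $p$ varies slowly, however irregular the
norm may be.

Let $U$ be the unit ball. Choose linear coordinates $(x,y)$ so that the
maximum of $y$ on $U$ is $1$, and put
\[
k(y)=\int_\R Z(x,y)\,dx,\qquad\text{so that}\qquad\hat k(\lambda)=p(0,\lambda).
\]
Let $\ell(y)$ be the length of the chord of $U$ at height $y$. For
$0\leq a\leq1$, define the \demph{trapezoid} $\ell_a$ on $(-1,1)$ by
$\ell_a(y)=\min\{1,(1-|y|)/(1-a)\}$, interpreting $\ell_1$ as the constant
$1$. Extend it by zero to $\R$.

\begin{lemma}\label{lemma:chords}
There is a finite positive measure $\tau$ on $[0,1]$ such that
\begin{equation}\label{eq:chords}
\hat k(\lambda)=\frac1{1+\lambda^2}\int\frac{d\tau(a)}{1+a^2\lambda^2}.
\end{equation}
If $U$ is not a parallelogram, the coordinates can be chosen so that $\tau$
is not concentrated at one point.
\end{lemma}

\begin{proof}
Since $Z=\int_0^\infty 1_{\rho U}\,e^{-\rho}\,d\rho$, we have
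\begin{equation}\label{eq:layer}
k(y)=\int_0^\infty\rho\,\ell(y/\rho)\,e^{-\rho}\,d\rho.
\end{equation}
Thus $k$ depends linearly on $\ell$, and $\hat k(0)=2\int\ell$.

Suppose first that $U$ is a parallelogram with vertices at heights $\pm1$ and
$\pm a$. Then $\ell$ is a multiple of $\ell_a$. In the basis formed by two of
the vertices, $Z(s_1,s_2)=e^{-|s_1|-|s_2|}$, so $\hat k$ is a multiple of
$(1+\lambda^2)^{-1}(1+a^2\lambda^2)^{-1}$. When $\ell=\ell_a$, the multiple
is $2\int\ell_a=2(1+a)$.

In general, $\ell$ is even and concave on $(-1,1)$. Define a positive measure
$\kappa$ on $[0,1)$ by $\kappa([0,y])=-\ell'(y+)$. Then for $|y|<1$,
\[
\ell(y)=\ell(1-)+\int\bigl(1-\max\{|y|,a\}\bigr)\,d\kappa(a)
=\int\ell_a(y)\,d\tau_0(a),
\]
where $\tau_0=(1-a)\kappa+\ell(1-)\delta_1$ has total mass $\ell(0)$. This
gives~\eqref{eq:chords} with $\tau=2(1+a)\tau_0$.

Suppose that $\tau$ is concentrated at $a$. Then $\ell$ is affine between
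consecutive points of $\{\pm a,\pm1\}$. It is the sum of two concave
functions describing the left and right boundaries of $U$, so these are
affine on the same intervals. Hence $|y|\in\{a,1\}$ at every extreme point of
$U$. If $U$ is not a parallelogram, it has three pairwise non-parallel
extreme points, and a generic choice of $y$ gives them distinct values of
$|y|$.
\end{proof}

\begin{example}
For the hexagonal norm $\max\{|y|,|x|+|y|/2\}$ we have $\ell=\ell_0+\ell_1$.
Hence $\tau=2\delta_0+4\delta_1$ and
$\hat k(\lambda)=(6+2\lambda^2)/(1+\lambda^2)^2$.
\end{example}

Applying~\eqref{eq:chords} in all directions gives
\begin{equation}\label{eq:doubling}
p(\xi)\geq c(1+|\xi|)^{-4},\qquad p(\xi/2)\leq16\,p(\xi)
\qquad(\xi\in\R^2).
\end{equation}
In particular, $Z$ and $k$ are kernels. Since $Z$ decays exponentially, $p$
extends holomorphically to a strip around the real points. We will need to
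control it there.

\begin{defn}
A positive definite normed space $\R^n$ is \demph{tame} if there are $C$ and
$N$ such that for all $\xi,\zeta\in\R^n$ and all sufficiently small
$\eta\in\R^n$,
\begin{align}
p(\xi+\zeta)&\leq C(1+|\zeta|)^N\,p(\xi),\label{eq:T1}\\
|p(\xi+i\eta)-p(\xi)|&\leq C|\eta|\,p(\xi).\label{eq:T2}
\end{align}
\end{defn}

In a tame space, $Z$ is a kernel, by~\eqref{eq:T1} with $\zeta=-\xi$.

\begin{example}
Euclidean space is tame, since there
$p(\xi)=n!\,\omega_n(1+\xi\cdot\xi)^{-(n+1)/2}$.
\end{example}

\begin{propn}\label{propn:tame}
Every normed plane is tame.
\end{propn}

\begin{proof}
We separate small and large jumps, as is usual for stable laws. By~(K1),
\[
\norm{z}=\frac2\pi\int_{S^1}\int_0^\infty
\frac{1-\cos(r\theta\cdot z)}{r^2}\,dr\,d\mu(\theta)=N_0(z)+N_1(z),
\]
where $N_0$ and $N_1$ are the contributions of $r<1$ and $r\geq1$. The
function $N_1$ is bounded. The function $N_0$ is smooth, and all its
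derivatives of positive order are bounded. So $e^{-N_0}$ and all its
derivatives are $O(e^{-\norm{z}})$.

By the L\'evy--Khintchine formula, $e^{-N_0}$ and $e^{-N_1}$ are positive
definite functions. Hence $p=q*\nu$, where $q\geq0$ is the Fourier transform
of $e^{-N_0}$ and $\nu$ is a probability measure. Put
$b(\xi)=(1+|\xi|)^{-4}$. The functions $(e^{\eta\cdot z}-1)e^{-N_0(z)}/|\eta|$,
for small $\eta\neq0$, form a bounded subset of the Schwartz space. Therefore
\[
q(\xi+\zeta)\leq C(1+|\zeta|)^4\,b(\xi),\qquad
|q(\xi+i\eta)-q(\xi)|\leq C|\eta|\,b(\xi).
\]
Convolving with $\nu$, we see that it suffices to prove $b*\nu\leq Cp$.

Now $q$ is positive near $0$ and $p\geq cb$ by~\eqref{eq:doubling}, so
$b\leq C\,p*q$. Thus $b*\nu\leq C\,p*p$. But $p*p$ is $(2\pi)^2$ times the
Fourier transform of $Z(z)^2=Z(2z)$, so
$(p*p)(\xi)=\pi^2p(\xi/2)\leq16\pi^2p(\xi)$.
\end{proof}

\section{Locality}
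\label{sec:local}

Throughout this section, $\R^n$ is a tame normed space. We write magnitude as
the integral of a smoothed weighting, and show that distant points have an
exponentially small effect on it. The first main theorem then follows.

Fix a radial function $\varphi\in C_c^\infty(\R^n)$ with $\int\varphi=1$.

\begin{defn}
The \demph{density} of a compact set $X$ is the function
$m_X(z)=w_X\bigl(\varphi(\cdot-z)\bigr)$.
\end{defn}

Thus $\int m_X=\Mag(X)$, $m_\emptyset=0$, and $m_{X+u}(z+u)=m_X(z)$.

\begin{propn}\label{propn:local}
There are constants $C$ and $c$, depending only on the space and on
$\varphi$, such that for all compact $X$ and $Y$, all $z$ and all $R\geq0$,
\[
X\cap D(z,R)=Y\cap D(z,R)\quad\Longrightarrow\quad
|m_X(z)-m_Y(z)|\leq Ce^{-cR}.
\]
\end{propn}

\begin{proof}
We may take $z=0$. We may also take $X$ and $Y$ to be finite, by exhausting
dense subsets of them with finite sets that agree in $D(0,R)$.

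Let $v_X$ be the signed measure on $X$ satisfying $Z*v_X=\varphi$ on $X$.
Since $Z$ is even,
\[
m_X(0)=w_X(Z*v_X)=v_X(Z*w_X)=v_X(1).
\]

We begin by showing that $v_X$ decays. Put $e_\eta(z)=e^{\eta\cdot z}$ and
$u=e_\eta v_X$. Then $(e_\eta Z)*u=e_\eta\varphi$ on $X$. Integrating this
against $u$ gives
\[
\frac1{(2\pi)^n}\int|\hat u(\xi)|^2\,p(\xi+i\eta)\,d\xi=u(e_\eta\varphi)
\leq\norm{u}_W\norm{e_\eta\varphi}_H.
\]
By~\eqref{eq:T2}, the real part of the left-hand side is at least
$\frac12\norm{u}_W^2$ for small $\eta$. So $\norm{e_\eta v_X}_W\leq C$. Hence
for a fixed small $\eta_0>0$, the function
$\Omega(z)=\sum_j\cosh(\eta_0z_j)$ satisfies
\begin{equation}\label{eq:decay}
\norm{\Omega v_X}_W\leq C.
\end{equation}
As $1/\Omega$ is a Schwartz function, it follows that $|v_X(1)|\leq C$. This
proves the proposition for $R\leq1$.

Now let $R\geq1$. Choose $\chi\in C_c^\infty(D(0,1))$ equal to $1$ on
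$D(0,1/2)$, and put $\chi_R=\chi(\cdot/R)$. Each Schwartz seminorm of
$(1-\chi_R)/\Omega$ is $O(e^{-cR})$. Also, by~\eqref{eq:T1} and Minkowski's
inequality, every Schwartz function $f$ satisfies
\[
\norm{fw}_W\leq C\,\norm{w}_W\int|\hat f(\zeta)|(1+|\zeta|)^{N/2}\,d\zeta
\qquad(w\in W).
\]
These facts and~\eqref{eq:decay}, applied to both $X$ and $Y$, show that
$v=v_X-v_Y$ satisfies
\[
\norm{(1-\chi_R)v}_W\leq Ce^{-cR},\qquad|v(1-\chi_R)|\leq Ce^{-cR}.
\]
The measure $\chi_Rv$ is supported in $X\cap Y$, where $Z*v=0$. Therefore
\[
\norm{v}_W^2=\bigl((1-\chi_R)v\bigr)(Z*v)\leq Ce^{-cR}\norm{v}_W.
\]
Finally, $\norm{\chi_R}_H\leq CR^{n/2}$, so
$|v(1)|\leq\norm{v}_W\norm{\chi_R}_H+|v(1-\chi_R)|\leq Ce^{-cR}$ after
decreasing $c$.
\end{proof}

We can now define the density of any closed set $X$, as the limit of the
densities of $X\cap\overline D(0,R)$ as $R\to\infty$.
Proposition~\ref{propn:local} remains true for closed sets. Taking
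$Y=\emptyset$ gives $|m_X(z)|\leq Ce^{-c\,d(z,X)}$.

\begin{lemma}\label{lemma:cts}
Let $X_j$ and $X$ be closed convex sets, $X$ having nonempty interior.
Suppose that $X_j\cap\overline D(0,R)\to X\cap\overline D(0,R)$ in Hausdorff
distance for all large $R$. Then $m_{X_j}\to m_X$ pointwise.
\end{lemma}

\begin{proof}
By Proposition~\ref{propn:local}, we may assume that the sets are convex
bodies and $X_j\to X$. Let $Y$ be a slight dilate of $X$ about an interior
point. It contains $X_j$ for large $j$, so by~\eqref{eq:nested} and~(K2),
\[
\limsup_j\,\norm{w_{X_j}-w_X}_W\leq2\bigl(\Mag(Y)-\Mag(X)\bigr)^{1/2}.
\]
By~(K2) again, the right-hand side can be made arbitrarily small.
\end{proof}

For closed sets $A$ and $B$, put
\[
\Delta_{A,B}=m_{A\cup B}+m_{A\cap B}-m_A-m_B.
\]
When $A$ and $B$ are compact, $\Def(A,B)=\int\Delta_{A,B}$.

\begin{lemma}\label{lemma:defect}
$|\Delta_{A,B}(z)|\leq
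C\exp\bigl(-c\max\{d(z,A\setminus B),\,d(z,B\setminus A)\}\bigr)$.
\end{lemma}

\begin{proof}
The sets $A\cup B$ and $A$ differ only on $B\setminus A$, as do $A\cap B$ and
$B$. So $|\Delta_{A,B}(z)|\leq Ce^{-c\,d(z,B\setminus A)}$ by
Proposition~\ref{propn:local}. Now exchange $A$ and $B$.
\end{proof}

\begin{thm}\label{thm:positive}
The following hold in any tame space, and in particular in $\ell_2^n$ and in
every normed plane.
\begin{enumerate}
\item[(i)] Let $A$ and $B$ be compact sets such that $A\setminus B$ and
$B\setminus A$ are a positive distance apart. Then $\Def(tA,tB)=O(e^{-ct})$
as $t\to\infty$, for some $c>0$.
\item[(ii)] Let $P$ be a convex polytope, of any dimension. Then there is a
polynomial $q$ such that $\Mag(tP)=q(t)+O(e^{-ct})$ as $t\to\infty$, for some
$c>0$.
\end{enumerate}
\end{thm}

\begin{proof}
For~(i), let $\delta$ be the distance between $A\setminus B$ and
$B\setminus A$. For the pair $tA$, $tB$, the maximum in
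Lemma~\ref{lemma:defect} is at least $t\delta/2$, and also at least
$d(z,tA\cup tB)$. Integration gives
$|\Def(tA,tB)|\leq C(1+t)^ne^{-ct\delta/4}$.

For~(ii), write $P=\{z : \theta_i\cdot z\leq b_i\ (1\leq i\leq r)\}$ with
$|\theta_i|=1$. Given an integer $R\geq1$, put $s_i=tb_i-\theta_i\cdot z$ and
\[
f_R(t,z)=m_{tP\cap\overline D(z,R)}(z)=m_Q(0),
\quad\text{where }
Q=\{u : |u|\leq R,\ \theta_i\cdot u\leq s_i\text{ for all }i\}.
\]
This is a bounded Borel function of $(s_i)$. (For fixed $\sigma\in W$, the
norm of the projection of $\sigma$ onto $W_Q$ is lower semicontinuous in $Q$;
now polarize.) It vanishes if some $s_i<-R$, and does not depend on those
$s_j$ that exceed $R$. By Proposition~\ref{propn:local},
\begin{equation}\label{eq:trunc}
\Bigl|\Mag(tP)-\int f_R(t,z)\,dz\Bigr|\leq C(1+t)^ne^{-cR}.
\end{equation}

We claim that for some $C_0$ independent of $R$, the integral
in~\eqref{eq:trunc} agrees for $t\geq C_0R$ with a polynomial $q_R(t)$ of
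degree at most $n$. It is enough to treat, for each
$I\subseteq\{1,\ldots,r\}$, the region where $|s_i|\leq R$ for $i\in I$ and
$s_j>R$ for $j\notin I$.

If the equations $\theta_i\cdot z=b_i$ $(i\in I)$ are inconsistent, then $t$
is a fixed linear combination of the $s_i$ with $i\in I$. The region is then
empty for $t\geq C_0R$. Otherwise, choose a solution $z_I$ and write
$z=tz_I+u+v$, where $v$ lies in $V=\bigcap_{i\in I}\theta_i^\perp$ and
$u\in V^\perp$. Then $s_i=-\theta_i\cdot u$ for $i\in I$. So the integrand
depends only on $u$, which ranges over a set independent of $t$ on which
$|u|\leq CR$. For fixed $u$, the vector $v$ ranges over the bounded
polyhedron
\[
\{v\in V : \theta_j\cdot v<t\beta_j+\gamma_j\ (j\notin I)\},
\]
where $\beta_j=b_j-\theta_j\cdot z_I$ and
$\gamma_j=-\theta_j\cdot u-R=O(R)$. Finitely many linear hyperplanes divide
the space of right-hand sides into cells on which such a polyhedron has
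constant combinatorial type. On each cell its volume is a polynomial, of
degree at most $\dim V$, in the right-hand sides. The point $t\beta+\gamma$
remains in one cell for $t\geq C_0R$. Integrating over $u$ proves the claim.

By~\eqref{eq:trunc}, $q_{R+1}-q_R$ is $O(e^{-cR})$ on the unit interval
beginning at $C_0(R+1)$. Its degree is at most $n$, so its coefficients are
also exponentially small in $R$. Hence $q_R$ converges exponentially fast to
a polynomial $q$. Taking $R=\lfloor t/C_0\rfloor$ in~\eqref{eq:trunc}
completes the proof.
\end{proof}

\section{The failure of inclusion-exclusion}
\label{sec:fail}

By Lemma~\ref{lemma:defect}, any defect that survives at large scale must be
produced where $A\setminus B$ and $B\setminus A$ come together. Here we show
that outside the line and the taxicab plane, this does happen. We first
analyse strips, and then treat a thin triangle as a strip of slowly varying
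width.

\begin{thm}\label{thm:main}
Let $E$ be a nonzero positive definite normed space. Then $\Def(tA,tB)\to0$
for all compact convex $A,B\subseteq E$ with convex union if and only if $E$
is isometric to $\R$ or $\ell_1^2$.

More precisely, let $E$ be a normed plane not isometric to $\ell_1^2$. In
suitable linear coordinates, put $K=[0,1]\times[-1,1]$ and
\[
A_\theta=K\cap\{y\leq\theta x\},\qquad B=K\cap\{y\geq0\}.
\]
Then, as $t\to\infty$,
\begin{enumerate}
\item[(i)] $\Def(tA_0,tB)/t$ tends to a positive limit;
\item[(ii)] $\Def(tA_\theta,tB)$ tends to a positive limit, for every
sufficiently small $\theta>0$.
\end{enumerate}
\end{thm}

Until further notice we work in a normed plane, with coordinates, kernel $k$
and measure $\tau$ as in Lemma~\ref{lemma:chords}. For $r\geq0$, let $g(r)$
be the magnitude of the interval $[0,r]$ with respect to $k$. This is the
magnitude per unit length of a strip of width $r$, in the following sense.

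\begin{lemma}\label{lemma:strip}
$\int m_{\R\times[0,r]}(0,y)\,dy=g(r)$.
\end{lemma}

\begin{proof}
Let $X_T=[0,T]\times[0,r]$. Then $\Mag(X_T)/T=\iint m_{X_T}(Ts,y)\,ds\,dy$.
By Proposition~\ref{propn:local} and dominated convergence, this tends as
$T\to\infty$ to the integral in the statement. We show that it also tends to
$g(r)$.

Let $u$ be a finitely supported signed measure on $[0,r]$, and let $w$ be the
product of Lebesgue measure on $[0,T]$ with $u$. Then
\[
2w(1)-\norm{w}_W^2=T\bigl(2u(1)-\norm{u}_W^2\bigr)+O(1),
\]
the norm of $u$ being taken with respect to $k$. By~\eqref{eq:dual}, the
limit is at least $g(r)$.

Conversely, let $h$ attain the minimum~\eqref{eq:primal} for $[0,r]$ and $k$.
Choose $\rho\in C_c^\infty(-1,1)$ with $\int\rho=1$, and put
$\psi_T=1_{[-1,T+1]}*\rho$. The function $\psi_T(x)h(y)$ equals $1$ on $X_T$,
and its squared norm in $H$ is
\[
\frac1{2\pi}\int\frac{4\sin^2\bigl((T+2)\xi/2\bigr)}{\xi^2}\,
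|\hat\rho(\xi)|^2F(\xi)\,d\xi,
\quad\text{where}\quad
F(\xi)=\frac1{2\pi}\int\frac{|\hat h(\lambda)|^2}{p(\xi,\lambda)}\,d\lambda.
\]
By~\eqref{eq:T1}, $F$ is continuous and of polynomial growth, so
$|\hat\rho|^2F$ is bounded and continuous. By Fej\'er's theorem, the squared
norm is $TF(0)+o(T)$. Since $F(0)=g(r)$, the limit is at most $g(r)$.
\end{proof}

Put $\alpha=1/\hat k(0)$ and $G(r)=g(r)-\alpha r$. We think of $G(r)$ as the
contribution made by the two edges of the strip. The next result is the heart
of the proof: the edges contribute more when they are close together.

\begin{propn}\label{propn:edges}
The function $G$ is nonnegative and nonincreasing. If $\tau$ is not
concentrated at one point, then $G(L)<G(0)$ for all $L>0$.
\end{propn}

\begin{proof}
Taking $w$ in~\eqref{eq:dual} to be $\alpha$ times Lebesgue measure on
$[0,r]$ gives $g(r)\geq\alpha r$. So $G\geq0$.

The function $S(u)=\int(1+a^2u)^{-1}\,d\tau(a)$ is a nonzero Stieltjes
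function. Its reciprocal is therefore a complete Bernstein function
\cite[Theorems~6.2 and~7.3]{SSV}. That is,
\[
\frac1{S(u)}=\alpha+\beta u+\int\frac u{u+\mu^2}\,d\nu(\mu)
\]
for some $\beta\geq0$ and some positive measure $\nu$ on $(0,\infty)$. Since
$\tau$ is supported in $[0,1]$, the function $S$ is holomorphic near
$(-1,0]$ and positive on it. By Stieltjes inversion, $\nu$ has no mass on
$(0,1)$. It has no atom at $1$ either, since $1/S(u)$ would then become
negative as $u\downarrow-1$. So $\nu$ is carried by $(1,\infty)$. If $\nu=0$
then $S(u)=1/(\alpha+\beta u)$, which forces $\tau$ to be concentrated at one
point.

Now $1/\hat k(\lambda)=(1+\lambda^2)/S(\lambda^2)$ and
\[
\frac{1+\lambda^2}{\mu^2+\lambda^2}=1-\frac{\mu^2-1}{\mu^2+\lambda^2}.
\]
So by Plancherel's theorem, the norm associated with $k$ is given by
\[
\norm{h}_H^2=\alpha\int h^2+(\alpha+\beta)\int(h')^2+\beta\int(h'')^2
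+\int E_\mu(h)\,d\nu(\mu),
\]
where the third term is omitted if $\beta=0$, and
\[
E_\mu(h)=\int(h')^2-\frac{\mu^2-1}{2\mu}
\iint e^{-\mu|y-y'|}\,h'(y)h'(y')\,dy\,dy'\geq0.
\]

Let $h$ attain the minimum~\eqref{eq:primal} for $[-r/2,r/2]$. By uniqueness,
$h$ is even. Given $L>0$, pull its two halves apart by putting
\[
h_L(y)=\begin{cases}1&\text{if }|y|\leq L/2,\\
h(|y|-L/2)&\text{otherwise.}\end{cases}
\]
Then $h_L=1$ on an interval of length $r+L$. We compare the two norms. The
integral of $h^2$ increases by $L$, and that of $(h')^2$ is unchanged. If
$\beta>0$ then $h$ is continuously differentiable and $h'(0)=0$, so the
integral of $(h'')^2$ is also unchanged.

In the double integral, only the pairs $y$, $y'$ of opposite sign are
affected. Put $J_\mu=\int_0^\infty e^{-\mu y}h'(y)\,dy$. Since $h'$ is odd,
these pairs contribute $-2J_\mu^2$ for $h$, and $-2e^{-\mu L}J_\mu^2$ for
$h_L$. Hence by~\eqref{eq:primal},
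\[
g(r+L)\leq\norm{h_L}_H^2
=g(r)+\alpha L-\int\frac{\mu^2-1}\mu\,(1-e^{-\mu L})\,J_\mu^2\,d\nu(\mu).
\]
As $\mu>1$ almost everywhere with respect to $\nu$, this shows that $G$ is
nonincreasing.

When $r=0$, the minimizer is $h=k/k(0)$. By~\eqref{eq:layer}, it is
nonincreasing on $[0,\infty)$ and tends to $0$, so $J_\mu<0$ for all $\mu$.
Thus $G(L)<G(0)$ if $\nu\neq0$.
\end{proof}

We may therefore define the \demph{excess} of a strip of width $r$ as
\[
\eps(r)=G(r)-\lim_{L\to\infty}G(L)\geq0.
\]
Since $g$ is nondecreasing, $\eps(r)\geq\eps(0)-\alpha r$. So if $\tau$ is
not concentrated at one point, then $\eps$ is positive on a neighbourhood of
$0$ in $[0,\infty)$. The excess is exactly the defect, per unit length, of
two overlapping half-planes.

\begin{lemma}\label{lemma:halfplanes}
Let $\Delta_r=\Delta_{\{y\leq r\},\{y\geq0\}}$. Then
$\int\Delta_r(0,y)\,dy=\eps(r)$.
\end{lemma}

\begin{proof}
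Replace the half-planes by the strips $\R\times[-L,r]$ and $\R\times[0,r+L]$.
By Lemma~\ref{lemma:strip}, the corresponding integral is
\[
g(2L+r)+g(r)-2g(L+r)=G(2L+r)+G(r)-2G(L+r),
\]
which tends to $\eps(r)$ as $L\to\infty$. The integrands converge to
$\Delta_r(0,y)$ by Proposition~\ref{propn:local}, and are bounded by
$Ce^{-c|y-r/2|}$ by Lemma~\ref{lemma:defect}.
\end{proof}

One more lemma is needed to pass from planes to higher dimensions.

\begin{lemma}\label{lemma:section}
Every normed space of dimension at least $3$ has a two-dimensional subspace
whose unit ball is not a parallelogram.
\end{lemma}

\begin{proof}
We may assume that the dimension is $3$. Suppose that every central section
of the unit ball $U$ is a parallelogram. Any two non-parallel extreme points
of $U$ are then vertices of the section through them, and so lie at distance
$2$ in the given norm. Hence $U$ has finitely many extreme points and is a
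polytope.

Take a facet $F$ and two adjacent edges of $F$. Let $F'$ and $F''$ be the
other facets containing those edges. The plane through the origin and the
midpoints of the two edges crosses both edges transversally, so it meets the
relative interiors of $F$, $F'$ and $F''$. These three facets share a vertex,
so no two of them are opposite. The section therefore has at least three
pairs of opposite edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $\ell_1^2$, the formula for convex bodies in~(K3) also gives the correct
value on segments and points. Each of its terms satisfies inclusion-exclusion
for convex sets with convex union. So the defect vanishes identically in
$\ell_1^2$, and hence also in $\R$. By Lemma~\ref{lemma:section}, any other
space contains a plane not isometric to $\ell_1^2$. It therefore remains to
prove~(i) and~(ii). Choose coordinates as in Lemma~\ref{lemma:chords}, with
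$\tau$ not concentrated at one point.

For~(i), we have
\[
\frac1t\Def(tA_0,tB)=\iint\Delta_{tA_0,tB}(ts,y)\,ds\,dy.
\]
By Proposition~\ref{propn:local}, the integrand tends to $\Delta_0(0,y)$ if
$0<s<1$, and to $0$ if $s\notin[0,1]$. By Lemma~\ref{lemma:defect}, for
$t\geq1$ it is bounded by $C\exp(-c|y|-c\,d(s,[0,1]))$. So by
Lemma~\ref{lemma:halfplanes}, the limit is $\eps(0)>0$.

For~(ii), let $0<\theta<1$, and let $\Delta^\theta$ be the function $\Delta$
associated with the two cones
\[
\{x\geq0,\ y\leq\theta x\},\qquad\{x\geq0,\ y\geq0\}.
\]
By Proposition~\ref{propn:local}, $\Delta_{tA_\theta,tB}\to\Delta^\theta$
pointwise as $t\to\infty$. For the cones, and for $tA_\theta$ and $tB$, the
two set differences lie in $\{x\geq0,\,y<0\}$ and
$\{x\geq0,\,y>\theta x\}$. Let $d_1$ and $d_2$ be the distances from
$z=(x,y)$ to these two regions. If $x<0$ then $\max\{d_1,d_2\}\geq|z|$. If
$x\geq0$ then $d_1\geq y$ and $d_2\geq(\theta x-y)/\sqrt2$, whence
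$\max\{d_1,d_2\}\geq(|y|+\theta x)/4$. So by Lemma~\ref{lemma:defect}, both
$|\Delta_{tA_\theta,tB}(z)|$ and $|\Delta^\theta(z)|$ are at most
\begin{equation}\label{eq:dominate}
\begin{cases}Ce^{-c|z|}&\text{if }x<0,\\
Ce^{-c(|y|+\theta x)}&\text{if }x\geq0,\end{cases}
\end{equation}
with constants independent of $t$ and $\theta$. By dominated convergence,
$\Def(tA_\theta,tB)\to\int\Delta^\theta$ as $t\to\infty$.

Now let $\theta\to0$. Substituting $r=\theta x$ and using~\eqref{eq:dominate}
on the half-plane $x<0$, we find that
\[
\theta\int\Delta^\theta
=\int_0^\infty\int_\R\Delta^\theta(r/\theta,y)\,dy\,dr+O(\theta).
\]
Fix $r>0$ and translate the cones by $(-r/\theta,0)$. As $\theta\to0$, the
translated cones converge locally to $\{y\leq r\}$ and $\{y\geq0\}$, their
union to $\R^2$, and their intersection to $\R\times[0,r]$. All four limits
are convex with nonempty interior. So
$\Delta^\theta(r/\theta,y)\to\Delta_r(0,y)$ by Lemma~\ref{lemma:cts}.
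By~\eqref{eq:dominate} and Lemma~\ref{lemma:halfplanes},
\[
\lim_{\theta\to0}\ \theta\int\Delta^\theta=\int_0^\infty\eps(r)\,dr>0.
\]
Hence $\int\Delta^\theta>0$ for all sufficiently small $\theta>0$.
\end{proof}

In particular, no valuation $\Phi$ on convex polygons in the Euclidean plane
satisfies $\Mag(tP)-\Phi(tP)\to0$ for every $P$, even if only two-dimensional
polygons are considered. Magnitude is exponentially close to a polynomial on
each polygon, but the polynomials do not obey inclusion-exclusion.

In dimension $3$ and above, the counterexamples just constructed lie in a
plane. In Euclidean space, they can be replaced by solid ones.

\begin{cor}\label{cor:euclid}
For every $n\geq2$, there are $n$-dimensional convex polytopes $A$ and $B$ in
$\ell_2^n$, with convex union, such that $\Def(tA,tB)$ does not tend to $0$.
If $n\neq3$, we may take two unit cubes with a common facet, and then
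\begin{equation}\label{eq:cubes}
\lim_{t\to\infty}\frac{\Def(tA,tB)}{t^{n-1}}
=\frac1{(n-1)!\,\omega_{n-1}}-\frac{n+1}{n!\,\omega_n}\neq0.
\end{equation}
\end{cor}

\begin{proof}
Write points as $(x,y)\in\R^{n-1}\times\R$. Let $m_\infty$ be the constant
density of $\R^n$, and put
\[
b=\int\bigl(m_{\{y\leq0\}}(0,y)-m_\infty1_{y\leq0}\bigr)\,dy,
\qquad
f=\int m_{\{y=0\}}(0,y)\,dy.
\]
Both integrals converge, by Proposition~\ref{propn:local}. As in the proof of
Theorem~\ref{thm:main}(i), the limit in~\eqref{eq:cubes} is $f-2b$.

We find $b$ and $f$ by looking at balls. The density of the ball of radius
$t$ is radial. At signed distance $y$ from the boundary, it differs from
$m_\infty1_{y\leq0}$ by at most $Ce^{-c|y|}$, and by Lemma~\ref{lemma:cts} it
tends to $m_{\{y\leq0\}}(0,y)$ as $t\to\infty$. Integrating in polar
coordinates, the ball has magnitude
$m_\infty\omega_nt^n+b\,n\omega_nt^{n-1}+o(t^{n-1})$. So
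$2b=(n+1)/(n!\,\omega_n)$ by~(K4). Also, by
Proposition~\ref{propn:local}, a ball of radius $t$ in the hyperplane
$\{y=0\}$ has magnitude $f\omega_{n-1}t^{n-1}+o(t^{n-1})$. So
$f=1/((n-1)!\,\omega_{n-1})$, by~(K4) in dimension $n-1$.

The ratio $\rho_n=2b/f=(n+1)\omega_{n-1}/(n\omega_n)$ satisfies
\[
\rho_2=\frac3\pi,\qquad\rho_3=1,\qquad\rho_4=\frac{10}{3\pi},\qquad
\frac{\rho_{n+2}}{\rho_n}=\frac{n(n+3)}{(n+1)^2}>1\quad(n\geq2).
\]
Thus $\rho_n\neq1$ for $n\neq3$, proving~\eqref{eq:cubes}.

Now let $n=3$, and suppose that the defect tends to $0$ for all
three-dimensional convex polytopes with convex union. For a two-dimensional
convex polygon $P$, put $P^-=P\times[-1,0]$, $P^+=P\times[0,1]$ and
$P^0=P\times[-1,1]$. Then
\[
\Mag(tP)=\Mag(tP^-)+\Mag(tP^+)-\Mag(tP^0)+o(1).
\]
Apply this to the polygons $A_\theta$ and $B$ of Theorem~\ref{thm:main}(ii),
and to their union and intersection. We obtain
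\[
\Def(tA_\theta,tB)=\Def(tA_\theta^-,tB^-)+\Def(tA_\theta^+,tB^+)
-\Def(tA_\theta^0,tB^0)+o(1).
\]
The right-hand side tends to $0$, contradicting that theorem.
\end{proof}

\begin{remark}
One may weaken~\eqref{eq:aie} by asking for it only when $A\cap B$, too, has
nonempty interior. The weaker property holds in $\ell_1^n$ for every $n$, and
Theorem~\ref{thm:main}(ii) shows that in dimension $2$ it holds nowhere else.
We have not determined whether it characterizes $\ell_1^n$ in higher
dimensions.
\end{remark}

\end{document}
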